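# The high-frequency isolas of Stokes waves: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Corsi, Maspero and Ventura proved that, for every $p\ge2$ and every depth $h$ outside a discrete set, a Stokes wave of small amplitude $\epsilon$ has an isola of unstable spectrum of size $|\beta_p(h)|\epsilon^p$. They write $\beta_p$ as a sum of $3^{p-1}$ terms and show that it is not identically zero through an identity established by computer algebra. We give a short proof of their theorem which can be checked by hand. The coefficient $\beta_p$ is the obstruction to solving one scalar equation in power series. In shallow water, translation invariance supplies an approximate solution, and the obstruction is evaluated by summing squares and cubes. In deep water the equation factorizes. We also observe that each $\beta_p$ has only finitely many zeros.

## 1. Introduction

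A Stokes wave is a periodic gravity wave which travels at constant speed without changing its shape. Stokes [17] computed such waves formally, and their existence was proved in the 1920s [13, 18]. Take a $2\pi$-periodic Stokes wave of small amplitude $\epsilon$ on water of depth $h>0$. In the frame of the wave, infinitesimal longitudinal perturbations obey a linear system $\partial_tu=\mathcal L_\epsilon u$ with periodic coefficients, see (2.1).

- **Question.** *Where does the $L^2(\mathbb R)$ spectrum of $\mathcal L_\epsilon$ leave the imaginary axis?*

Away from the origin it does so along small closed curves, called *isolas*. The purpose of this paper is to give a simpler proof of the following theorem of Berti, Corsi, Maspero and Ventura [2].

**Theorem 1.1.** *For every $p\ge2$ there is a closed discrete set $\mathcal S_p\subset(0,\infty)$ with the following property. If $h\notin\mathcal S_p$ and $0<\epsilon\le\epsilon_1(p,h)$, the spectrum of $\mathcal L_\epsilon$ contains $p-1$ disjoint isolas in the upper half-plane, together with their complex conjugates. The isola of index $n=2,\dots,p$ is approximated by an ellipse centered on the imaginary axis at $i\omega_*^{(n)}(h)+O(\epsilon^2)$, with semiaxes asymptotically proportional to $|\beta_n(h)|\epsilon^n$. The frequencies satisfy*
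$$0<\omega_*^{(2)}<\omega_*^{(3)}<\cdots,\qquad \omega_*^{(n)}\to\infty,$$
*and each $\beta_n$ is analytic on $(0,\infty)$ and not identically zero.*

Theorem 1.2 below is the precise version. We first recall the history of the problem.

The instability near the origin, discovered by Benjamin and Feir [1], was proved by Bridges and Mielke [8] in finite depth and by Nguyen and Strauss [15] in deep water. Berti, Maspero and Ventura [4, 6] described the corresponding figure eight. Instabilities away from the origin were found numerically by McLean [14] and by Deconinck and Oliveras [10], and were expanded formally in [9]. The case $p=2$ was treated by Hur and Yang [12] in finite depth, and in [7] in deep water.

For general $p$, the paper [2] settled the following statements.

- **Weak conjecture.** The $p$-th isola has size $O(\epsilon^p)$. In the improved form, its size is $O(\epsilon^{p+2})$ when $\beta_p(h)=0$.
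- **Strong conjecture.** For most depths the $p$-th isola exists and has size exactly of order $\epsilon^p$.

Since then, the deep-water asymptotics of $\beta_2,\beta_3,\beta_4$ have been computed [3], and Yang [20] has proved with computer assistance that $\beta_2\neq0$ on $(0,1.5]$. Rodrigues, Sun and Yang [16] have obtained infinitely many simultaneous isolas for generic waves of arbitrary amplitude, taking the non-vanishing of $\beta_p$ from [2].

We know of no proof that $\beta_p\not\equiv0$ for all $p$ other than that of [2]. It has two long parts.

1. Kato's reduction is expanded to order $p$, which gives a formula for $\beta_p$ with $3^{p-1}$ terms.
2. This formula and the Stokes wave are expanded to second order as $h\to0$. The first order cancels, by a determinant identity. The second order is a weighted sum over the subsets of $\{1,\dots,p-1\}$, evaluated with computer algebra by Koutschan, van Hoeij and Zeilberger, see [11].

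The proof below needs neither part, and it uses no result of [2] or [11].

### 1.1 Main result

By Bloch–Floquet theory,
$$\sigma_{L^2(\mathbb R)}(\mathcal L_\epsilon)=\bigcup_{\mu\in\mathbb R}\sigma_{L^2(\mathbb T)}(\mathcal L_{\mu,\epsilon}),\qquad \mathcal L_{\mu,\epsilon}:=e^{-i\mu x}\mathcal L_\epsilon e^{i\mu x}.\tag{1.1}$$
For each $p\ge2$, Lemma 2.1 provides an exponent $\underline\mu>0$ at which the harmonics $0$ and $p$ give the same eigenvalue $i\omega_*=i\omega_*^{(p)}(h)$ of $\mathcal L_{\underline\mu,0}$. We write $O(g_1,\dots,g_k)$ for a remainder bounded by $C\sum|g_j|$.

**Theorem 1.2 (Spectrum near a collision; cf. [2, Theorem 1.2]).** *Let $p\ge2$. There are real analytic functions $\beta_p(h)$, $T(h)>0$ and $E(h)\in(0,1)$ on $(0,\infty)$, with*
$$\beta_p(h)=-\frac{p^2(p+1)^2}{9}\sqrt{\frac{p^2-1}{3}}\Big(\frac38\Big)^{p}h^{\frac{11}2-3p}\big(1+O(h^2)\big)\quad\text{as }h\to0^+,\tag{1.2}$$
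$$\lim_{h\to\infty}\beta_p(h)=0,\tag{1.3}$$
*such that the following holds for every $h>0$, for $\mu$ near $\underline\mu$ and small $\epsilon\ge0$.*

- **(Eigenvalues)** *The spectrum of $\mathcal L_{\mu,\epsilon}$ near $i\omega_*$ consists of the eigenvalues*
$$\lambda^\pm=i\,m(\mu,\epsilon)\pm\tfrac12\sqrt{\Delta(\mu,\epsilon)},\tag{1.4}$$
*with $m$ and $\Delta$ real analytic. There is an analytic function $\mu_0(\epsilon)=\underline\mu+O(\epsilon^2)$ such that, with $\nu:=\mu-\mu_0(\epsilon)$,*
$$m=\omega_*+O(\epsilon^2,\nu),\qquad \Delta=4\beta_p^2\epsilon^{2p}-T^2\nu^2+O(\epsilon^{2p+2},\nu\epsilon^{2p},\nu^2\epsilon^2,\nu^3).\tag{1.5}$$

- **(Unstable exponents)** *There are analytic functions $\mu_\wedge(\epsilon)\le\mu_0(\epsilon)\le\mu_\vee(\epsilon)$ with*
$$|\mu_{\wedge,\vee}(\epsilon)-\mu_0(\epsilon)|=\frac{2|\beta_p|}{T}\epsilon^p+O(\epsilon^{p+2}),\tag{1.6}$$
*such that $\Delta$ is positive on $(\mu_\wedge,\mu_\vee)$, zero at the endpoints, and negative elsewhere.*

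- **(Isola)** *If $\beta_p(h)\ne0$ and $\epsilon>0$, then, as $\mu$ runs through $[\mu_\wedge,\mu_\vee]$, the eigenvalues $\lambda^\pm=x+iy$ trace a simple closed analytic curve. It bounds a convex region, is symmetric about the imaginary axis, and crosses this axis orthogonally. It lies within $O(\epsilon^{2p})$ of an ellipse*
$$x^2+E^2\big(1+O(\epsilon^2)\big)\big(y-y_0(\epsilon)\big)^2=\beta_p^2\epsilon^{2p}\big(1+O(\epsilon^2)\big),\qquad y_0(\epsilon)=\omega_*+O(\epsilon^2).\tag{1.7}$$

- **(Growth rate)** *At every depth, $\max_\mu|\operatorname{Re}\lambda^\pm|=|\beta_p|\epsilon^p+O(\epsilon^{p+2})$.*

We add some comments.

1. **Deduction of Theorem 1.1.** By (1.2), $\beta_p\to-\infty$ as $h\to0^+$. Hence $\mathcal S_p:=\bigcup_{n=2}^p\beta_n^{-1}(0)$ is closed and discrete. The isolas belong to the spectrum by (1.1). They are disjoint for small $\epsilon$ because the $\omega_*^{(n)}$ are distinct (Lemma 2.1). Their conjugates belong to the spectrum because $\mathcal L_\epsilon$ is real.

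2. **Comparison with [2].** The growth rate determines $|\beta_p|$, and our choice of sign makes $\beta_p$ the function called $\beta_1^{(p)}$ there. Formula (1.2) agrees with [2, Theorem 6.1]. As in the proofs of [2], the admissible size of $\epsilon$ depends on $p$ and $h$, and the strict inequalities $\mu_\wedge<\mu_0<\mu_\vee$ are obtained when $\beta_p(h)\ne0$.

3. **Degenerate depths.** Each $\mathcal S_p$ is in fact finite (Corollary 6.2). This was conjectured in [2], and proved for $p\le4$ in [3].

### 1.2 Ideas of the proof

**(1) A scalar equation for $\beta_p$.** We eliminate the surface elevation from the eigenvalue problem and apply a Lyapunov–Schmidt reduction. At order $\epsilon^p$, the harmonics $0$ and $p$ are coupled only through the terms $\epsilon^ne^{inx}$ of the Stokes wave. We collect these terms into power series in one variable $z$. Then $\beta_p$ is an explicit multiple of the number $K$ in a triangular system
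$$\Sigma v=Kz^p \pmod{z^{p+1}},\qquad v(0)=1.$$
We never solve this system.

**(2) Shallow water.** Let $\delta=\tanh^2h$. To leading order, $\Sigma$ is $\delta$ times a linearized Korteweg–de Vries operator. Let $\mathsf V$ be the series associated with the horizontal velocity at the surface. Translation invariance gives an exact identity for $\mathsf V$, from which one sees that $\Sigma1$ and $\Sigma\mathsf V$ are proportional up to $O(\delta^3)$. A suitable combination $1-\kappa\mathsf V$ therefore has a residual of size $\delta^3$, which is the size of $K$ itself. To read off $K$ from this residual, the *leading* order of the wave is enough.

**(3) Deep water.** At $h=\infty$ the operator $\Sigma$ splits into two first-order factors, and this forces $K=0$.

Several ideas come from [2]: the restriction to the highest harmonics, the use of the shallow-water limit, and the observation restated in Lemma 3.4. The weights $1,\dots,p-1$ of Lemma 6.1 occur in [2, Appendix B], and a related sum occurs in [11]; there they serve to prove the first-order cancellation. Our analysis of the discriminant is modeled on [7, 2]. Lyapunov–Schmidt reduction and Weierstrass preparation were applied to the stability of Stokes waves in [15] and [12], respectively. The new ingredients are the scalar system for $K$, the trial function $1-\kappa\mathsf V$, and the factorization.

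Section 2 sets up the problem and states the reduction, Theorem 2.2. Section 3 concerns the Stokes wave. Section 4 deduces Theorem 1.2 from Theorem 2.2, which is proved in Sections 5 and 6.

**Notation.** We put $D=-i\partial_x$, $D_\mu=D+\mu$, and
$$\Omega(k)=\sqrt{k\tanh(hk)},\qquad c_h=\Omega(1),\qquad \Gamma(k)=\frac{\Omega(k)^2}{c_h^2},\qquad \delta=c_h^4,\qquad \Lambda=p^3-p.$$
For bounded $k$, the function $\Gamma(k)/k^2$ is analytic in $(k,\delta)$ near $\delta=0$, and
$$\Gamma(k)=k^2\Big(1-\frac\delta3(k^2-1)+O(\delta^2)\Big).\tag{1.8}$$

## 2. The spectral problem for Stokes waves

We consider two-dimensional irrotational flow in $-h<y<\eta(t,x)$, with gravity equal to $1$. We denote by $\psi$ the trace of the periodic velocity potential on the surface. The next two paragraphs recall the standard facts which define $\mathcal L_\epsilon$; see [6, Section 2], and also [5, 15]. They are the only results on water waves that we quote.

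**Stokes waves.** For small $|\epsilon|$ there is a locally unique branch of $2\pi$-periodic traveling waves
$$\eta_\epsilon=\epsilon\cos x+O(\epsilon^2),\qquad \psi_\epsilon=\epsilon c_h^{-1}\sin x+O(\epsilon^2),\qquad c=c_h+O(\epsilon^2),$$
with $\eta_\epsilon$ even and $\psi_\epsilon$ odd. It is analytic in $\epsilon$ with values in every Sobolev space. The parameter $\epsilon$ is the coordinate of the orthogonal projection on $(\cos x,c_h^{-1}\sin x)$. By uniqueness, changing the sign of $\epsilon$ translates the wave by $\pi$.

**Linearization.** There is a conformal map $Z$ from a strip $-h_\epsilon<\operatorname{Im}w<0$ onto the fluid domain, with $h_\epsilon=h+O(\epsilon^2)$ and $Z(w+2\pi)=Z(w)+2\pi$. It parametrizes the surface as $Z(x)=X(x)+iY(x)$, with $X$ odd. These objects are analytic in $\epsilon$. Let $c\,(V(x),B(x))$ be the fluid velocity at $Z(x)$, in the frame at rest. Written in the good unknown and in conformal coordinates, the linearized equations have the generator
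$$\mathcal L_\epsilon=\begin{pmatrix}c\,\partial_x\circ q&G\\-a&c\,q\,\partial_x\end{pmatrix},\qquad G=D\tanh(h_\epsilon D),\quad q=\frac{1-V}{X'},\quad a=\frac{1-c^2qB'}{X'}.\tag{2.1}$$
In the notation of [2, 6], $cq=c_h+p_\epsilon$ and $a=1+a_\epsilon$. The functions $q,a,V$ are real and even, and $V=\epsilon c_h^{-2}\cos x+O(\epsilon^2)$.

The operator $\mathcal L_{\mu,\epsilon}:H^1(\mathbb T,\mathbb C^2)\to L^2(\mathbb T,\mathbb C^2)$ is obtained by replacing $D$ with $D_\mu$. Up to compact terms, $\mathcal L_{\mu,\epsilon}-\lambda$ is triangular with diagonal entries $cq\partial_x$. It is thus Fredholm of index zero, and the spectrum consists of eigenvalues.

**The unperturbed spectrum.** The eigenvalues of $\mathcal L_{\mu,0}$ are $i(c_hk\pm\Omega(k))$ with $k\in\mu+\mathbb Z$. The following elementary lemma is proved in Appendix A.

**Lemma 2.1 (Collisions).** *For $k>1$ we have $0<\Omega'(k)<c_h$ and $\Omega(k)<c_hk$. For $p\ge2$ the function*
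$$F_p(\mu):=\Omega(\mu)+\Omega(\mu+p)-pc_h$$
*has a unique positive zero $\underline\mu$, which is analytic in $h$. Put $\Omega_j:=\Omega(\underline\mu+j)$ and*
$$\omega_*:=c_h\underline\mu+\Omega_0=c_h(\underline\mu+p)-\Omega_p>0.$$

1. *The only real zeros of $s(k):=\Omega(k)^2-(c_hk-\omega_*)^2$ are $\underline\mu$ and $\underline\mu+p$.*
2. *The frequency $\omega_*$ increases strictly to infinity with $p$.*
3. *As $h\to0^+$, $\underline\mu=\Lambda\delta/12+O(\delta^2)$. As $h\to\infty$, $\underline\mu\to(p-1)^2/4$.*

We fix $p\ge2$ from now on.

**Theorem 2.2 (Reduced matrix).** *For every $h>0$ there are real analytic functions $M_{00},M_{pp},b$ of $(\omega,\mu,\epsilon)$, defined near $(\omega_*,\underline\mu,0)$ and even in $\epsilon$, with the following properties.*

1. *For complex $\omega$ near $\omega_*$, the number $i\omega$ is an eigenvalue of $\mathcal L_{\mu,\epsilon}$ if and only if*
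$$\det M=0,\qquad M:=\begin{pmatrix}M_{00}&\epsilon^pb\\\epsilon^pb&M_{pp}\end{pmatrix}.$$
2. *For $j=0,p$ we have $M_{jj}(\omega,\mu,0)=\Omega(\mu+j)^2-(c_h(\mu+j)-\omega)^2$.*
3. *The function*
$$\beta_p(h):=-\frac{b(\omega_*,\underline\mu,0)}{2\sqrt{\Omega_0\Omega_p}}\tag{2.2}$$
*is analytic on $(0,\infty)$ and satisfies (1.2) and (1.3).*

## 3. The highest harmonics of the Stokes wave

### 3.1 A closed system for the coefficients

The first three identities below are a form of Levi-Civita's steady equations. The fourth expresses translation invariance.

**Lemma 3.1.** *We have*
$$q=(1-V)^2-\tfrac{c^4}4(qDq)^2,\qquad GV=-\tfrac{c^2}4D^2(q^2),\tag{3.1}$$
$$(1-V)a=q(1-c^2q\,GV),\qquad GV=c^2D(q^2a^{-1}DV).\tag{3.2}$$

*Proof.* Pull back to the strip the complex potential of the flow in the moving frame. Its imaginary part is constant on each side of the strip, and it differs from $-cw$ by a periodic function. It therefore equals $-cw$ up to a constant. Differentiating gives $1-V+iB=1/Z'$, and hence
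$$q=(1-V)^2+B^2,\qquad B=-qY'.$$
By Bernoulli's law $\frac12c^2q+Y$ is constant, so $B=\frac12c^2qq'$. The function $V-iB$ extends holomorphically to the strip and is real on the bottom, so the Cauchy–Riemann equations give $GV=B'$. Together with (2.1), these relations prove the first three identities.

Differentiating $q=(1-V)^2+B^2$, we get
$$(1-V)V'=-\tfrac12q'(1-c^2qB')=-\frac{(1-V)\,a\,q'}{2q}.$$
Thus $c^2q^2a^{-1}V'=-B$. One more derivative gives the fourth identity. ∎

Let $\mathcal T_n$ be the space of trigonometric polynomials of degree at most $n$. Let $\mathcal A$ be the algebra of formal series $u=\sum_{n\ge0}\epsilon^nu_n(x)$ with $u_n\in\mathcal T_n$. If $u\in\mathcal A$ and $u_0=1$, then $1/u\in\mathcal A$. We define the *top series* of $u\in\mathcal A$ by
$$u^\sharp(z):=\sum_{n\ge0}\widehat{u_n}(n)\,(\gamma z)^n,\qquad \gamma:=\tfrac83c_h^6,$$
where $\widehat{u_n}(n)$ is the coefficient of $e^{inx}$ in $u_n$. The factor $\gamma$ is a convenient normalization.

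On power series in $z$ we set $Dz^n=nz^n$. A Fourier multiplier $g_\epsilon(D)$ whose symbol is a power series in $\epsilon$ preserves $\mathcal A$. Comparing highest harmonics gives
$$(uv)^\sharp=u^\sharp v^\sharp,\qquad (g_\epsilon(D)u)^\sharp=g_0(D)u^\sharp.\tag{3.3}$$

**Lemma 3.2.** *The Taylor series of $V,q,a$ belong to $\mathcal A$. Their top series $\mathsf V=\frac43\delta z+\cdots$, $\mathsf q=1+\cdots$, $\mathsf a=1+\cdots$ satisfy*
$$\mathsf q=(1-\mathsf V)^2-\tfrac\delta4(\mathsf qD\mathsf q)^2,\tag{3.4}$$
$$\Gamma(D)\mathsf V=-\tfrac14D^2(\mathsf q^2),\tag{3.5}$$
$$(1-\mathsf V)\mathsf a=\mathsf q\big(1-\delta\,\mathsf q\,\Gamma(D)\mathsf V\big),\tag{3.6}$$
$$\Gamma(D)\mathsf V=D(\mathsf q^2\mathsf a^{-1}D\mathsf V).\tag{3.7}$$
*The coefficients of $\mathsf V,\mathsf q,\mathsf a$ are real analytic in $h$ and have finite limits as $h\to\infty$.*

*Proof.* We have $V_1=c_h^{-2}\cos x$ and $q_1=-2V_1$. Let $n\ge2$, and suppose that $V_j,q_j\in\mathcal T_j$ for $j<n$. The order $\epsilon^n$ of (3.1) gives
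$$q_n+2V_n\in\mathcal T_n,\qquad (D^2-\Gamma(D))V_n\in\mathcal T_n.$$
By Lemma 2.1, $\Gamma(k)<k^2$ for $|k|>1$. Hence $V_n,q_n\in\mathcal T_n$. It follows that $V,q\in\mathcal A$, and then $a\in\mathcal A$ by (3.2). Applying (3.3) to Lemma 3.1 gives (3.4)–(3.7).

Write $\mathsf V_n,\mathsf q_n$ for the coefficients of $z^n$. By (3.4) and (3.5), both $\mathsf q_n+2\mathsf V_n$ and $(n^2-\Gamma(n))\mathsf V_n$ are polynomials in $\delta$ and the earlier coefficients. For $n\ge2$ the divisor $n^2-\Gamma(n)$ is positive, and it tends to $n^2-n$ as $h\to\infty$. Together with (3.6), this proves the last assertion. ∎

### 3.2 The wave as $h\to0^+$

Estimates for power series in $z$ are always meant coefficient by coefficient. Put
$$f:=\sum_{n\ge1}nz^n.$$
Since $\sum_{0<j<n}j(n-j)=(n^3-n)/6$, this series solves the steady Korteweg–de Vries equation
$$D^2f=f+6f^2.\tag{3.8}$$

**Lemma 3.3.** *As $h\to0^+$,*
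$$\mathsf V=\tfrac43\delta f+O(\delta^2),\qquad \mathsf q=(1-\mathsf V)^2+O(\delta^3),\tag{3.9}$$
$$\delta D^2\mathsf V=\delta\mathsf V+\tfrac92\mathsf V^2+O(\delta^3),\qquad \frac{\mathsf q}{\mathsf a}=1-(1-\delta)\mathsf V+\tfrac92\mathsf V^2+O(\delta^3).\tag{3.10}$$

*Proof.* The estimates (3.9) hold modulo $z^2$. Suppose that they hold modulo $z^n$, with $n\ge2$. The series $\mathsf V$ and $D\mathsf q$ have no constant term, so $\mathsf V^3$ and $\delta(\mathsf qD\mathsf q)^2$ are $O(\delta^3)$ modulo $z^{n+1}$. Thus, modulo $z^{n+1}$, equation (3.4) gives the second estimate in (3.9), and also
$$\mathsf q^2=1-4\mathsf V+6\mathsf V^2+O(\delta^3).$$
The coefficient of $z^n$ in (3.5) now reads
$$\Big(1-\frac{\Gamma(n)}{n^2}\Big)\mathsf V_n=\frac32\sum_{0<j<n}\mathsf V_j\mathsf V_{n-j}+O(\delta^3)=\frac49(n^3-n)\delta^2+O(\delta^3).$$
By (1.8) we obtain $\mathsf V_n=\frac43n\delta+O(\delta^2)$, which completes the induction.

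The first formula in (3.10) follows from (3.8) and (3.9). It implies the second, because (3.6) gives $\mathsf q/\mathsf a=1-\mathsf V+\delta D^2\mathsf V+O(\delta^3)$. ∎

### 3.3 The wave as $h\to\infty$

**Lemma 3.4.** *In the limit $h\to\infty$ we have $\mathsf a=\mathsf q$.*

*Proof.* The limiting series satisfy (3.4)–(3.6) with $\delta=1$ and $\Gamma(D)=D$. By (3.5), $\mathsf V=-\frac12\mathsf qD\mathsf q$, and then (3.4) gives $\mathsf q=1-2\mathsf V$. Hence $\mathsf qD\mathsf V=\mathsf V$, and (3.6) becomes $\mathsf a=\mathsf q$. ∎

## 4. From the reduced matrix to the isolas

In this section we deduce Theorem 1.2 from Theorem 2.2.

**Eigenvalues.** At $(\omega_*,\underline\mu,0)$ both $M_{00}$ and $M_{pp}$ vanish, with $\partial_\omega M_{00}=-2\Omega_0$ and $\partial_\omega M_{pp}=2\Omega_p$. The Weierstrass preparation theorem, in the variables $(\omega,\mu,\epsilon^2)$, gives
$$\epsilon^{2p}b^2-M_{00}M_{pp}=U\cdot\Big((\omega-m)^2+\tfrac14\Delta\Big),\qquad U(\omega_*,\underline\mu,0)=4\Omega_0\Omega_p.\tag{4.1}$$
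Here $U(\omega,\mu,\epsilon)$, $m(\mu,\epsilon)$ and $\Delta(\mu,\epsilon)$ are real analytic and even in $\epsilon$. This proves (1.4).

Let $\omega_0(\mu,\epsilon)$ be the simple zero of $M_{00}$ near $\omega_*$. Evaluating (4.1) at $\omega=\omega_0$, we find
$$\Delta=4\epsilon^{2p}\tilde\beta^2-\tau^2,\qquad \tilde\beta:=-\frac{b}{\sqrt U}\Big|_{\omega=\omega_0},\qquad \tau:=2(\omega_0-m).\tag{4.2}$$
Both $\tilde\beta$ and $\tau$ are real analytic and even in $\epsilon$, and $\tilde\beta(\underline\mu,0)=\beta_p$.

For $\epsilon=0$ the two roots of (4.1) are $\omega_0=c_h\mu+\Omega(\mu)$ and $c_h(\mu+p)-\Omega(\mu+p)$. Hence $\tau(\mu,0)=F_p(\mu)$, and at $(\underline\mu,0)$ we have
$$\partial_\mu\tau=\Omega'(\underline\mu)+\Omega'(\underline\mu+p)=:T,\qquad 2\partial_\mu m=2c_h+\Omega'(\underline\mu)-\Omega'(\underline\mu+p)=:\frac TE.$$
The functions $T>0$ and $E$ are analytic in $h$. Moreover $0<E<1$, because $\Omega'(\underline\mu+p)<c_h$.

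Let $\mu_0(\epsilon)=\underline\mu+O(\epsilon^2)$ be the zero of $\tau$. Expanding in $\nu=\mu-\mu_0(\epsilon)$, we write
$$\tau=T_\epsilon\nu+O(\nu^2),\qquad \tilde\beta=\tilde\beta_\epsilon+O(\nu),\qquad m=y_0(\epsilon)+\frac{T_\epsilon}{2E_\epsilon}\nu+O(\nu^2).\tag{4.3}$$
By evenness, $T_\epsilon,E_\epsilon,\tilde\beta_\epsilon,y_0(\epsilon)$ differ from $T,E,\beta_p,\omega_*$ by $O(\epsilon^2)$. This proves (1.5).

**Unstable exponents.** For small $t$, the implicit function theorem solves the equation $\tau=2t\tilde\beta$ analytically:
$$\nu=N(t,\epsilon)=\frac{2\tilde\beta_\epsilon}{T_\epsilon}\,t+O(t^2).$$
In the product $\Delta=-(\tau-2\epsilon^p\tilde\beta)(\tau+2\epsilon^p\tilde\beta)$ both factors increase strictly with $\mu$. So $\Delta$ vanishes at the two points $\mu_0+N(\pm\epsilon^p,\epsilon)$, is positive between them, and is negative elsewhere.

These two points are analytic in $\epsilon$, so their order is the same for all small $\epsilon>0$. Call them $\mu_\wedge\le\mu_\vee$. They enclose $\mu_0$, because $\Delta(\mu_0,\epsilon)\ge0$. They satisfy (1.6), because $2p\ge p+2$.

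**Isola and growth rate.** Put $\nu=N(\epsilon^p\sin\theta,\epsilon)$ for $\theta\in\mathbb T$. Then $\Delta=4\epsilon^{2p}\tilde\beta^2\cos^2\theta$, and $\mu$ ranges over exactly $[\mu_\wedge,\mu_\vee]$. By (4.3), the corresponding eigenvalues are the points of the closed analytic curve
$$\lambda(\theta)=im+\epsilon^p\tilde\beta\cos\theta=iy_0(\epsilon)+\epsilon^p\tilde\beta_\epsilon\big(\cos\theta+iE_\epsilon^{-1}\sin\theta\big)+O(\epsilon^{2p}).$$
The remainder is $O(\epsilon^{2p})$ in $C^2(\mathbb T)$. This gives the growth rate at every depth, and the ellipse (1.7).

If $\beta_p\ne0$, then $\epsilon^{-p}(\lambda-iy_0)$ converges in $C^2$ to a nondegenerate ellipse. For small $\epsilon>0$ the curve is therefore regular, simple and convex. Finally, $\lambda(\pi-\theta)=-\overline{\lambda(\theta)}$. This gives the symmetry, and it shows that $\lambda'$ is real at the crossing points $\theta=\pm\pi/2$. ∎

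## 5. Construction of the reduced matrix

### 5.1 Proof of the weak conjecture

We prove items 1 and 2 of Theorem 2.2. The second row of $\mathcal L_{\mu,\epsilon}(u,v)=i\omega(u,v)$ says that $u=ia^{-1}(cqD_\mu-\omega)v$. Substituting this in the first row, we see that $i\omega$ is an eigenvalue if and only if the scalar operator
$$S:=D_\mu\tanh(h_\epsilon D_\mu)-(cD_\mu\circ q-\omega)\circ a^{-1}\circ(cqD_\mu-\omega):H^2(\mathbb T)\to L^2(\mathbb T)\tag{5.1}$$
has a nontrivial kernel.

The operator $S$ is analytic in $(\omega,\mu,\epsilon)$. Indeed, the functions $\tanh(h_\epsilon(\mu+j))$ are holomorphic and bounded, uniformly in $j\in\mathbb Z$, on a fixed complex neighborhood of $(\underline\mu,0)$. For real parameters the Fourier matrix of $S$ is real and symmetric, since $q$ and $a$ are real and even.

At $(\omega_*,\underline\mu,0)$ the operator $S$ is the multiplier $s(\underline\mu+D)$. Its symbol grows quadratically, and by Lemma 2.1 it vanishes only on the harmonics $0$ and $p$. The compression of $S$ to the other harmonics is therefore invertible for all nearby parameters. Hence, for $j=0,p$, there is a unique $\phi_j\in H^2$ such that $\phi_j-e^{ijx}$ contains neither of the harmonics $0,p$ and
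$$S\phi_j=M_{0j}+M_{pj}e^{ipx}\tag{5.2}$$
for some numbers $M_{0j},M_{pj}$. All these objects are analytic in the parameters.

The matrix $M=(M_{jk})$ is a Schur complement of $S$. So it is real and symmetric for real parameters, and $S$ has a kernel exactly when $\det M=0$. At $\epsilon=0$ we have $\phi_j=e^{ijx}$, which gives item 2. Translation by $\pi$ conjugates $S(\epsilon)$ to $S(-\epsilon)$, whence
$$M_{jk}(-\epsilon)=(-1)^{j-k}M_{jk}(\epsilon).\tag{5.3}$$

Now fix $(\omega,\mu)$, and expand $S=\sum\epsilon^nS_n$ and $\phi_0=\sum\epsilon^n\phi_{0,n}$. By Lemma 3.2, $S_n$ maps $\mathcal T_k$ into $\mathcal T_{k+n}$. On the harmonics other than $0$ and $p$ we have
$$S_0\phi_{0,n}=-\sum_{k=1}^nS_k\phi_{0,n-k},$$
and there $S_0$ is an invertible multiplier. By induction, $\phi_0\in\mathcal A$. Thus $S\phi_0\in\mathcal A$, and (5.2) shows that $M_{p0}$ is divisible by $\epsilon^p$. By (5.3), the functions $M_{00}$, $M_{pp}$ and $b:=\epsilon^{-p}M_{p0}$ are even in $\epsilon$. This proves item 1. ∎

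### 5.2 A triangular system for $\beta_p$

In the rest of Sections 5 and 6 we write $\mu$ for $\underline\mu$ and take $\omega=\omega_*$. Put
$$r_0:=\sqrt{\Gamma(\mu)},\qquad r:=\frac{\omega_*}{c_h}-\mu\mathsf q=r_0+\mu(1-\mathsf q),\qquad \rho:=\frac{r\,\mathsf q}{\mathsf a}.$$
By (3.3) and (5.1), we have $(Su)^\sharp=c_h^2\,\Sigma u^\sharp$ for $u\in\mathcal A$, where
$$\Sigma v:=\Gamma(D+\mu)v-D\Big(\frac{\mathsf q^2}{\mathsf a}Dv\Big)+D(\rho v)+\rho Dv-\frac{r^2}{\mathsf a}v.\tag{5.4}$$
This operator is triangular: $\Sigma z^j$ equals $c_h^{-2}s(\mu+j)z^j$ plus higher powers of $z$. Its diagonal entries vanish exactly for $j=0$ and $j=p$.

**Proposition 5.1.** *There are a unique polynomial $v=1+v_1z+\dots+v_{p-1}z^{p-1}$ and a unique number $K=K(h)$ such that*
$$\Sigma v=Kz^p\pmod{z^{p+1}}.\tag{5.5}$$
*Moreover*
$$\beta_p=-\frac{c_h\,\gamma^{-p}\,K}{2\big(\Gamma(\mu)\Gamma(\mu+p)\big)^{1/4}},\tag{5.6}$$
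*and $\beta_p$ is analytic in $h>0$.*

*Proof.* The constant term of (5.5) holds automatically. The coefficients of $z,\dots,z^{p-1}$ determine $v_1,\dots,v_{p-1}$ in turn, and the coefficient of $z^p$ determines $K$. The entries of $\Sigma$ are analytic in $h$ by Lemmas 2.1 and 3.2, and the divisors never vanish. So $K$ is analytic.

Taking top series in (5.2) with $j=0$ gives
$$c_h^2\,\Sigma\phi_0^\sharp=b(\omega_*,\mu,0)\,\gamma^pz^p.$$
The truncation of $\phi_0^\sharp$ to degree $p-1$ therefore solves (5.5), and $c_h^2K=\gamma^pb(\omega_*,\mu,0)$. Now (5.6) follows from (2.2). ∎

## 6. Non-vanishing of $\beta_p(h)$

It remains to prove (1.2) and (1.3).

### 6.1 Shallow water and the strong conjecture

The leading part of $\Sigma$ will be expressed through the linearized Korteweg–de Vries operator
$$Lu:=(\Lambda+D-D^3)u+12D(fu).$$
The next lemma gives a solvability condition for $L$.

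**Lemma 6.1.** *For $u=\sum_{n\ge1}u_nz^n$ put*
$$\ell(u):=u_p-\frac4{(p-1)^2}\sum_{n=1}^{p-1}n\,u_n.$$
*Then $\ell(Lu)=0$ for every such $u$, and $\displaystyle\ell(f)=-\frac{p(p+1)}{3(p-1)}$.*

*Proof.* We have $Lz^j=(\Lambda+j-j^3)z^j+12\sum_{n>j}n(n-j)z^n$. Thus $\ell(Lz^j)=0$ for $j\ge p$. For $1\le j<p$, the formulas for sums of squares and cubes give
$$12\sum_{n=j}^{p-1}n^2(n-j)=3p^2(p-1)^2-2jp(p-1)(2p-1)+j^4-j^2.$$
Adding $j(\Lambda+j-j^3)$ to this yields $3p(p-1)^2(p-j)$. Hence $\ell(Lz^j)=12p(p-j)-12p(p-j)=0$. Finally,
$$\ell(f)=p-\frac{2p(2p-1)}{3(p-1)}=-\frac{p(p+1)}{3(p-1)}.\qquad∎$$

*Proof of (1.2).* Recall that $\mu=\Lambda\delta/12+O(\delta^2)$, that $r_0=\mu(1+O(\delta))$, and that $\mathsf V=O(\delta)$.

**Step 1: the coefficients of $\Sigma$.** By (3.9), $r=r_0+\mu(2\mathsf V-\mathsf V^2)+O(\delta^4)$. Multiplying by the expansion of $\mathsf q/\mathsf a$ in (3.10), we get
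$$\rho=r_0+\kappa_1\mu\mathsf V+\tfrac32\mu\mathsf V^2+O(\delta^4),\qquad \kappa_1:=2-(1-\delta)\frac{r_0}{\mu}=1+O(\delta).\tag{6.1}$$
Lemma 3.3 also gives $1/\mathsf a=1+\mathsf V+O(\delta^2)$, so that
$$\frac{r^2}{\mathsf a}=\Gamma(\mu)+5\mu^2\mathsf V+O(\delta^4),\qquad \frac{\mathsf q^2}{\mathsf a}=1-4\delta f+O(\delta^2).\tag{6.2}$$
We insert these expansions and (1.8) in (5.4). Entry by entry, we obtain
$$\Sigma=4\mu D+\tfrac\delta3(D^2-D^4)+4\delta\,D\circ f\circ D+O(\delta^2)=\tfrac\delta3\,LD+O(\delta^2).\tag{6.3}$$

**Step 2: an approximate solution.** By (5.4), (6.1) and (6.2),
$$\Sigma1=\kappa_1\mu D\mathsf V+\tfrac32\mu D(\mathsf V^2)-5\mu^2\mathsf V+O(\delta^4).\tag{6.4}$$
The translation identity (3.7) gives the exact formula
$$\Sigma\mathsf V=\big(\Gamma(D+\mu)-\Gamma(D)\big)\mathsf V+\big(D(\rho\mathsf V)+\rho D\mathsf V\big)-\frac{r^2}{\mathsf a}\mathsf V.$$
By (1.8),
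$$\Gamma(k+\mu)-\Gamma(k)=2\mu k+\mu^2-\tfrac23\delta\mu(2k^3-k)+O(\delta^3).$$
We use (3.10) to eliminate $\delta D^3\mathsf V$. Up to $O(\delta^4)$, the three terms of $\Sigma\mathsf V$ are then, respectively,
$$(2-\tfrac23\delta)\mu D\mathsf V-6\mu D(\mathsf V^2)+\mu^2\mathsf V,\qquad 2r_0D\mathsf V+\tfrac32\mu D(\mathsf V^2),\qquad -\mu^2\mathsf V.$$
Their sum is
$$\Sigma\mathsf V=\kappa_2\mu D\mathsf V-\tfrac92\mu D(\mathsf V^2)+O(\delta^4),\qquad \kappa_2:=2-\tfrac23\delta+\frac{2r_0}\mu=4+O(\delta).\tag{6.5}$$

Choose $\kappa:=\kappa_1/\kappa_2=\frac14+O(\delta)$. In the residual $R:=\Sigma(1-\kappa\mathsf V)$, the terms in $D\mathsf V$ from (6.4) and (6.5) cancel exactly. There remains
$$R=\tfrac{21}8\mu D(\mathsf V^2)-5\mu^2\mathsf V+O(\delta^4)=\mu\delta^2\Big(\tfrac{14}3D(f^2)-\tfrac59\Lambda f\Big)+O(\delta^4).$$
By (3.8), $Lf=\Lambda f+6D(f^2)$. Therefore
$$R=\mu\delta^2\Big(\tfrac79Lf-\tfrac43\Lambda f\Big)+O(\delta^4).\tag{6.6}$$

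**Step 3: the obstruction.** Write the solution of (5.5) as $v=1-\kappa\mathsf V+\xi$ modulo $z^p$, with $\xi=\sum_{0<j<p}\xi_jz^j$. Since $\Sigma z^p=0$ modulo $z^{p+1}$, we have
$$R+\Sigma\xi=Kz^p\pmod{z^{p+1}}.\tag{6.7}$$
By (6.3), the triangular matrix of $\delta^{-1}\Sigma$ on $z,\dots,z^{p-1}$ converges as $\delta\to0$. The diagonal entries of its limit are $\frac13j(\Lambda+j-j^3)>0$. Since $R=O(\delta^3)$, it follows from (6.7) that $\xi=O(\delta^2)$.

Hence $\Sigma\xi=\frac\delta3LD\xi+O(\delta^4)$, and Lemma 6.1 gives $\ell(\Sigma\xi)=O(\delta^4)$. We apply $\ell$ to (6.7), and use (6.6) and Lemma 6.1 once more:
$$K=-\tfrac43\mu\delta^2\Lambda\,\ell(f)+O(\delta^4)=\tfrac49\,p^2(p+1)^2\mu\delta^2\,\big(1+O(\delta)\big).$$
In (5.6) we have $(\Gamma(\mu)\Gamma(\mu+p))^{1/4}=\sqrt{\mu p}\,(1+O(\delta))$. Consequently
$$\beta_p=-\tfrac29\,p^2(p+1)^2\,c_h\gamma^{-p}\delta^2\sqrt{\frac{(p^2-1)\delta}{12}}\;\big(1+O(\delta)\big).$$
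Since $\gamma=\frac83c_h^6$, $\delta=c_h^4$ and $c_h^2=h(1+O(h^2))$, this is (1.2). ∎

### 6.2 The limit of $\beta_p(h)$ in deep water

*Proof of (1.3).* As $h\to\infty$, the entries of $\Sigma$ converge, by Lemmas 2.1 and 3.2. We keep the same letters for the limits. Then $\Gamma(D+\mu)=D_\mu$, $\mu=(p-1)^2/4$ and $\omega_*=(p^2-1)/4$. In particular,
$$1+2\omega_*=\mu+(\mu+p),\qquad \omega_*^2=\mu(\mu+p).$$
By Lemma 3.4, $\mathsf a=\mathsf q$. Put $A:=\mathsf qD_\mu$. The form (5.1) of the operator then gives
$$\mathsf q\,\Sigma=A-(A-\omega_*)^2=-(A-\mu-p)(A-\mu).$$
The diagonal entries of the limiting $\Sigma$ are thus $j(p-j)$. They do not vanish for $0<j<p$, so $K(h)$ converges to the number $K$ of the limiting system (5.5).

The operator $A-\mu$ is triangular with diagonal entries $0,1,2,\dots$. It therefore annihilates some power series with constant term $1$, and so does $\Sigma$. The truncation of this series to degree $p-1$ solves (5.5) with $K=0$. Hence $K(h)\to0$. The factor multiplying $K$ in (5.6) has a finite limit, so $\beta_p(h)\to0$. ∎

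This completes the proof of Theorem 2.2, and with it the proofs of Theorems 1.2 and 1.1.

We end with a consequence which was not used above. It relies on Wilkie's theorem [19]: every subset of $\mathbb R$ that is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$ is a finite union of points and intervals.

**Corollary 6.2.** *For every $p\ge2$, the function $\beta_p$ has finitely many zeros in $(0,\infty)$.*

*Proof.* The function $\underline\mu(h)$ is definable, since its graph is given by $\mu>0$ and $F_p(\mu)=0$. By the recursions in Lemma 3.2 and Proposition 5.1, $K$ is a rational expression in $\delta$, $\underline\mu$, $r_0$ and finitely many of the numbers $\Gamma(j)$ and $\Gamma(\underline\mu+j)$. So the zero set of $K$ is definable. It contains no open interval, because $K$ is analytic and not identically zero. ∎

## Appendix A. Collisions of the unperturbed eigenvalues

*Proof of Lemma 2.1.* For $k>0$ put $t=\tanh(hk)$ and $u=hk(1-t^2)$. Differentiation gives
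$$2\Omega\Omega'=t+u>0,\qquad 4\Omega^3\Omega''=-(t-u)^2-4hk\,t^2u<0.$$
Thus $\Omega$ is increasing and strictly concave on $[0,\infty)$. Since $\Omega(0)=0$ and $\Omega(1)=c_h$, the stated inequalities for $k>1$ follow.

We have $F_p(0)<0$, $F_p'>0$ on $(0,\infty)$, and $F_p(\mu)\to\infty$ as $\mu\to\infty$. So $F_p$ has a unique positive zero. It is analytic in $h$ by the implicit function theorem.

*Item 1.* The zeros of $s$ are the solutions of $c_hk\pm\Omega(k)=\omega_*$. On $k\ge0$ both left-hand sides vanish at $0$; one is increasing and the other is convex. Each therefore takes the positive value $\omega_*$ only once, at $\underline\mu$ and at $\underline\mu+p$ respectively.

A solution $k<0$ would need the plus sign. It would satisfy
$$\Omega(|k|)+\Omega(\underline\mu+p)=c_hd,\qquad d:=|k|+\underline\mu+p>2.$$
This is impossible, because by concavity the left side is at most $2\Omega(d/2)<c_hd$.

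*Item 2.* Fix $\mu\ge0$. Since $\Omega'<c_h$ on $(1,\infty)$, we have $F_{p+1}(\mu)<F_p(\mu)$. Since $\Omega(k)\le\sqrt k$, we have $F_p(\mu)\to-\infty$ as $p\to\infty$. Hence $\underline\mu$ increases strictly to infinity with $p$, and so does $\omega_*=c_h\underline\mu+\Omega(\underline\mu)$.

*Item 3.* By (1.8), uniformly for $0\le\mu\le1$,
$$c_h^{-1}F_p(\mu)=2\mu-\tfrac16\Lambda\delta+O(\delta\mu,\delta^2)\qquad\text{as }h\to0^+.$$
This gives the first claim. As $h\to\infty$, the increasing functions $F_p$ converge pointwise to $\sqrt\mu+\sqrt{\mu+p}-p$. The limit is strictly increasing and vanishes at $(p-1)^2/4$, which gives the second claim. ∎
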